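\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\am}{a^{\min}}
\newcommand{\tm}{t^{\min}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\title{The Optimal Competitive Ratio for Online Scheduling of\\ Moldable Task Graphs on Large Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
We ask how well an online algorithm can schedule a graph of moldable tasks on $P$ processors to minimize the makespan. For the common speedup models, the known algorithms allocate processors to each task in isolation, and they have been proved optimal only within restricted classes of algorithms. We attach to every monotonic speedup model $M$ an explicit number $\rho(M)$ and prove that, on large platforms, no deterministic online algorithm has a smaller competitive ratio. We also give an algorithm that attains $\rho(M)$ as $P\to\infty$ whenever the area of each task is convex in its allocation and each task has speedup $o(P)$. The match is exact for fractional allocations. For integer allocations it holds up to a factor $1+1/\sqrt{s}$ if every task can reach speedup $s$. The optimal ratio is $2$ for the roofline model, $\pi-1$ for the communication model, and the root $3.146\ldots$ of $x-\ln x=2$ for the Amdahl and general models. With integer allocations and no restriction on speedups, the same algorithm lowers the known ratios $2.62$, $3.39$, $4.55$ and $4.63$ for these models to $2.5$, $2.83$, $3.41$ and $3.41$, the last three for sufficiently large $P$. For an arbitrary monotonic model with speedups $o(P)$, $\rho(M)$ determines the optimal ratio within a factor $e/(e-1)$.

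\medskip
\noindent\textbf{Keywords}: Moldable task, task graph, online scheduling, optimal competitive ratio, speedup model.

\section{Introduction}

This paper concerns the online scheduling of graphs of \emph{moldable} tasks on $P$ identical processors. The scheduler chooses how many processors a task receives, and the task keeps them without interruption until it ends. A task is revealed only when its predecessors have completed. The makespan is compared with that of an optimal schedule built with full knowledge of the graph.

The scheduler cannot tell which tasks are critical. A large allocation wastes processors if the task is not critical, and a small one delays everything if it is. Benoit et al.~\cite{BPRS} and Perotin and Sun~\cite{PS} resolved this dilemma with \emph{local} rules, under which identical tasks always get the same allocation. They obtained constant competitive ratios for four common speedup models, and \cite{PS} proved three of these optimal among list scheduling algorithms with local rules. This leaves the main question open: given a speedup model, what is the best ratio of \emph{any} online algorithm? Two distinctions are needed to state our answer.

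\begin{itemize}
\item \textbf{Limited vs.\ Unlimited Parallelism.} Parallelism is limited if no single task can reach a speedup of more than $o(P)$. An example is Amdahl's law with serial fractions bounded away from zero. The graph as a whole may be arbitrarily parallel. With unlimited parallelism, one task may be able to use the whole platform efficiently.
\item \textbf{Integer vs.\ Fractional Allocations.} A task receives either a whole number of processors or any real amount $p\ge1$. The difference fades when every task can use many processors.
\end{itemize}

Let $E_M(z)$ be the efficiency that every task of model $M$ can keep while running at a fraction $z$ of its top speed. The central quantity of this paper is
\begin{equation}\label{eq.rho}
\rho(M)=\inf_{0<\sigma\le1}\frac{1+H_M(\sigma)}{\sigma},
\qquad\text{where}\qquad H_M(\sigma)=\int_0^\sigma\frac{dz}{E_M(z)}.
\end{equation}
Our contributions are the following; Table~\ref{tab.main} gives the resulting numbers.

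\begin{itemize}
\item For every monotonic model, no deterministic online algorithm beats $\rho(M)$ on large platforms, even on out-forests (Theorem~\ref{thm.lower}). The algorithm may use the entire history and may leave processors idle.
\item For every model with convex areas, a new algorithm attains $\rho(M)$ under limited parallelism and fractional allocations. With integer allocations it loses a factor that tends to $1$ as the tasks' speedups grow (Theorems~\ref{thm.upper} and~\ref{thm.main}). The four common models are convex, and Amdahl's law is the hardest convex model.
\item In the setting of \cite{PS}, with unlimited parallelism and integer allocations, the algorithm improves all four ratios (Theorems~\ref{thm.roof}--\ref{thm.gen}). This includes the roofline ratio $2.618$, which goes back to Feldmann et al.~\cite{FKST}. In this setting our upper and lower bounds do not meet.
\item For every monotonic model with limited parallelism, convex or not, the optimal ratio lies between $\rho(M)$ and $\frac{e}{e-1}\rho(M)$ (Theorem~\ref{thm.arb}).
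\end{itemize}

\begin{table}[t]
\centering
\caption{Deterministic competitive ratios for large $P$. The first three rows concern the setting of \cite{PS}.}\label{tab.main}
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Speedup model}&\textbf{Roofline}&\textbf{Comm.}&\textbf{Amdahl}&\textbf{General}\\\hline
Upper bound of \cite{PS}&$2.62$&$3.39$&$4.55$&$4.63$\\\hline
New upper bound&$2.5$&$2.83$&$3.41$&$3.41$\\\hline
Lower bound for all algorithms&$2$&$\pi-1$&$3.146\ldots$&$3.146\ldots$\\\hline
Optimal ratio (limited parallelism, fractional)&$2$&$\pi-1$&$3.146\ldots$&$3.146\ldots$\\\hline
\end{tabular}
\end{table}

Section~\ref{sec.rel} reviews earlier work, and Section~\ref{sec.pb} defines the problem and evaluates $\rho$. Section~\ref{sec.alg} describes and analyzes the algorithm. Section~\ref{sec.low} proves the matching lower bound. Section~\ref{sec.arb} treats arbitrary monotonic models, and Section~\ref{sec.conc} lists what remains open.

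\section{Related Works}\label{sec.rel}

\paragraph{Scheduling of Independent Tasks.}
Offline, Turek et al.~\cite{TWY} gave a $2$-approximation for arbitrary speedups, and Mouni\'e et al.~\cite{MRT} reached $3/2+\epsilon$ for monotonic tasks. Online, Havill and Mao~\cite{HM} obtained the ratio $4$ for the communication model with arrivals over time.

\paragraph{Offline Scheduling of Task Graphs.}
For monotonic tasks, Lep\`ere et al.~\cite{LTW} proved the ratio $5.236$, which Jansen and Zhang~\cite{JZ} lowered to about $4.73$. Jansen and Ohnesorge~\cite{JO} recently settled the offline problem: $2+\epsilon$ is achievable in polynomial time, and $2-\epsilon$ is NP-hard. Our question is the online counterpart of theirs.

\paragraph{Online Scheduling of Task Graphs.}
For sequential tasks, Graham's ratio $2-1/P$~\cite{Graham} is optimal~\cite{Epstein}, so the lower bound $2$ in Table~\ref{tab.main} is not new. Feldmann et al.~\cite{FKST} showed that $2.618$ is optimal for the roofline model when execution times are \emph{unknown}. With known execution times, the best constants we know of for the four common models are those of \cite{PS}, which improve on \cite{BPRS}. We know of no published lower bound above $2$ for these models that applies to all algorithms.

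Richer task models admit no constant ratio. Kuszmaul and Westover~\cite{KW} proved a $\Theta(\sqrt P)$ bound for dependent tasks with one serial and one parallel implementation. As reported in \cite{Chen}, Perotin, Verrecchia and Raghavan proved a $\Theta(\sqrt P)$ bound for the class of all monotonic tasks. Das and Sun~\cite{DS} give logarithmic bounds for rigid tasks.

\paragraph{Borrowed Techniques.}
Our upper bound extends Graham's chain argument~\cite{Graham}. Choosing the smallest allocation that meets a deadline is standard offline~\cite{MRT}. The parameter $\mu$ plays a role close to that of the allocation cap in \cite{FKST,LTW,PS}. Pricing a resource by its load is a classical online technique~\cite{AAFPW}. The inequality $E(z)\ge1-z$ below is a form of the speedup--efficiency trade-off of Eager et al.~\cite{EZL}. Our lower bound reveals the graph through very short tasks, as in \cite{FKST,PS}, and Lemma~\ref{lem.balance} is an instance of Blackwell's approachability argument~\cite{Blackwell}.

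\section{Problem Statement}\label{sec.pb}

\subsection{Model and Objective}

Allocations range over $\{1,2,\dots\}$ in the integer case and over $[1,\infty)$ in the fractional case. With allocation $p$, task $j$ has execution time $t_j(p)$ and \textbf{\emph{area}} $a_j(p)=p\,t_j(p)$. All tasks are \textbf{\emph{monotonic}}: $t_j$ is non-increasing and $a_j$ is non-decreasing. We write
\[
\am_j=a_j(1),\qquad \tm_j=\lim_{p\to\infty}t_j(p),\qquad S_j=\am_j/\tm_j ,
\]
and assume $\tm_j>0$. Thus $S_j\ge1$ is the maximum speedup of the task. A task specified only for $p\le P$ is extended by $t_j(p)=t_j(P)$ for $p>P$.

The tasks form a directed acyclic graph. A task is released, and its function $t_j$ becomes known, when its last predecessor completes. Tasks without predecessors are released at time $0$. There is no preemption or restart, and the running tasks hold at most $P$ processors in total. An algorithm is \textbf{\emph{$R$-competitive}} if its makespan $T$ never exceeds $R\,T^{\opt}$, where $T^{\opt}$ is the optimal offline makespan.

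A \textbf{\emph{speedup model}} $M$ is a non-empty set of execution time functions closed under multiplication by positive constants. Functions that differ by such a constant have the same \emph{shape}. The model is \textbf{\emph{convex}} if all its area functions are convex in $p$. The models of \cite{PS} are:
\begin{itemize}
\item \textbf{\emph{Roofline}}: $t(p)=w/\min(p,\bar p)$, with $\bar p$ an integer;
\item \textbf{\emph{Communication}}: $t(p)=w/p+c(p-1)$;
\item \textbf{\emph{Amdahl}}: $t(p)=w/p+d$;
\item \textbf{\emph{General}}: $t(p)=w/\min(p,\bar p)+d+c(p-1)$, where $\bar p=\infty$ is allowed.
\end{itemize}
Allocations beyond the minimizer of $t$ are useless, so we keep $t$ constant from there on. All four models are then monotonic and convex.

\subsection{Lower Bound on Optimal Makespan}

No task runs faster than $\tm_j$ or uses less area than $\am_j$. This gives the usual bound.

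\begin{lemma}\label{lem.opt}
$T^{\opt}\ge\frac1P\sum_j\am_j$, and $T^{\opt}\ge\sum_{j\in\Pi}\tm_j$ for every path $\Pi$.
\end{lemma}

\subsection{Efficiency Curves}

\begin{definition}
Allocation $p$ gives task $j$ the \textbf{speed} $\tm_j/t_j(p)$ and the \textbf{efficiency} $\am_j/a_j(p)$. For $z\in(0,1]$, let $E_j(z)$ be the efficiency of the smallest allocation of speed at least $z$, or $0$ if there is none. Let $E_M(z)=\inf_{j\in M}E_j(z)$ and $E_M(0)=1$.
\end{definition}

These curves are non-increasing, and Equation~\eqref{eq.rho} defines $\rho(M)\in[2,\infty]$.

For a convex model $M$ with integer allocations, let $\bar M$ be the fractional model obtained by interpolating the areas linearly. It is monotonic and convex, its tasks have the same $\am$ and $\tm$, and $\rho(\bar M)\le\rho(M)$. In the fractional case let $\bar M=M$. We drop the index $j$ when discussing one task.

\begin{lemma}\label{lem.convex}
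Let $M$ be convex. Every task of $\bar M$ has the following properties.
\begin{enumerate}
\item[(i)] Every chord of $a$ has slope in $[0,\tm]$. In particular, $a(p)\le\am+(p-1)\tm$.
\item[(ii)] $t(x)-t(y)\le\am(1/x-1/y)$ for $1\le x\le y\le\infty$.
\item[(iii)] Its efficiency curve is concave on $(0,1)$ and at least $1-z$. Hence so is $E_{\bar M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $a$ is convex and non-decreasing, and $a(p)/p\to\tm$.

For (ii), let $w+dp$ be the line through $(x,a(x))$ and $(y,a(y))$. Then $t(x)-t(y)=w(1/x-1/y)$, and convexity gives $w\le w+d\le a(1)$. The case $y=\infty$ is a limit.

For (iii), take allocations $p_1,p_2$ and weights $\theta_1,\theta_2\ge0$ of sum $1$. Put $u=\sum_i\theta_i/a(p_i)$ and $p=u^{-1}\sum_i\theta_ip_i/a(p_i)$. Convexity gives $a(p)\le1/u$, so
\[
\frac1{a(p)}\ge\sum_i\frac{\theta_i}{a(p_i)}
\qquad\text{and}\qquad
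\frac1{t(p)}=\frac p{a(p)}\ge\sum_i\frac{\theta_i}{t(p_i)}.
\]
Thus $p$ achieves at least the average efficiency and the average speed, which proves concavity. Finally, the smallest allocation $p$ of speed at least $z<1$ either equals $1$ or has speed exactly $z$. In the second case, (ii) gives $1-z=(t(p)-\tm)/t(p)\le\am/a(p)$.
\end{proof}

\begin{lemma}\label{lem.values}
Let $x^*=3.146\ldots$ be the root above $1$ of $x-\ln x=2$. With fractional allocations, $\rho$ equals $2$ for the roofline model and $\pi-1$ for the communication model. It equals $x^*$ for the Amdahl model, the general model and the model of all convex tasks.

With integer allocations, let $M_s$ consist of the tasks of one of these models that have $S_j\ge s$. Then $\rho(M_s)$ is at least the stated value, and $\limsup_{s\to\infty}\rho(\bar M_s)$ is at most that value.
\end{lemma}

\begin{proof}
For the roofline model, $E_M\equiv1$ with either kind of allocation, so $\rho=2$.

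An Amdahl task with $w>0$ has $E_j(z)=\min\{1,(1-z)(w+d)/w\}$, so $E_M(z)=1-z$. With $x=1/(1-\sigma)$, we must minimize $x(1+\ln x)/(x-1)$. The minimum is attained at $x^*$ and equals $x^*$. By Lemma~\ref{lem.convex}(iii), no convex model has a larger value.

For the communication model, take $c=1$ and $w>1$; the remaining shapes have $E_j\equiv1$. An allocation $p\le\sqrt w$ has efficiency $E=w/(w+p(p-1))\ge1/2$ and speed $z=p(2\sqrt w-1)/(w+p(p-1))$. Since $p^2(2\sqrt w-1)^2\ge4wp(p-1)$, we have $z^2\ge4E(1-E)$. Equality holds in the limit $w\to\infty$ with $p/\sqrt w$ fixed. Hence $E_M(z)=(1+\sqrt{1-z^2})/2$ and $H_M(1)=\pi-2$. The derivative of $(1+H_M(\sigma))/\sigma$ has the sign of $\sigma/E_M(\sigma)-H_M(\sigma)-1$. This expression is non-decreasing and equals $3-\pi<0$ at $\sigma=1$. So the minimum is at $\sigma=1$, and $\rho=\pi-1$.

With integer allocations, the curves $E_j$ of Amdahl and communication tasks still converge pointwise on $(0,1)$ to the curves above as $S_j\to\infty$. Therefore $E_{M_s}$ increases to the same curve as $s\to\infty$. By dominated convergence on each $[0,\sigma]$ with $\sigma<1$, $\rho(M_s)$ decreases to the stated value. The two larger models contain the Amdahl model and satisfy $\rho(\bar M_s)\le x^*$.
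\end{proof}

\section{A New Online Algorithm}\label{sec.alg}

\subsection{Algorithm Description}

The algorithm has parameters $\sigma\in(0,1]$, $k>0$ and $\mu\in(0,1)$, together with a continuous, concave, non-increasing function $g:[0,\sigma]\to(0,1]$. With $G(z)=\int_0^z du/g(u)$, they must satisfy
\begin{equation}\label{eq.param}
G(\sigma)\le k(1-\mu).
\end{equation}
Put $\kappa=k/P$ and $m=\mu P$. Define $\varphi:[0,P]\to[0,\sigma]$ by $G(\varphi(x))=\min\{\kappa(x-m)^+,\,G(\sigma)\}$. This function is Lipschitz and non-decreasing, and
\begin{equation}\label{eq.phi}
\varphi=0\text{ on }[0,m],\qquad\varphi(P)=\sigma,\qquad\varphi'\le\kappa\,g(\varphi)\ \text{ almost everywhere.}
\end{equation}

Think of $\varphi(x)$ as the speed at which the critical path must advance while $x$ processors are free. On an empty platform it must advance at speed $\sigma$. On a full platform it need not advance, because the work being done pays for the elapsed time. Tasks are therefore run fast when the near future is lightly loaded, and efficiently when it is heavily loaded.

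Algorithm~\ref{alg} keeps a \textbf{\emph{profile}} $v(\tau)$, the number of processors still on offer at time $\tau$. Initially $v\equiv P$. Each task is placed irrevocably on release, and simultaneous releases are handled in any order.

\begin{algorithm}[h]
\caption{Place a task released at time $r$}\label{alg}
compute the deadline $F$ from $\int_r^F\varphi(v(\tau))\,d\tau=\tm+\kappa\,\am$\;
for each allocation $i\le P$, let $b(i)$ be the first time $\tau\ge r$ with $v(\tau)\ge\max(i,m)$\;
let $p$ be the smallest allocation with $b(p)+t(p)\le F$\;
schedule the task on $p$ processors from $b=b(p)$ to $f=b+t(p)$\;
replace $v(\tau)$ by $(v(\tau)-p)^+$ for all $\tau\in[r,f)$\;
\end{algorithm}

The update starts at $r$ rather than at $b$. This keeps $v$ non-decreasing from the current time onward, so $v\ge p$ throughout $[b,f)$ before the update. By induction, $v(\tau)$ never exceeds the number of processors unassigned at time $\tau$, and the schedule is feasible. We will verify for each choice of parameters that some allocation meets the deadline. A smallest one then exists in the fractional case too, since $t$ is continuous and $b(\cdot)$ is non-decreasing and left-continuous.

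\subsection{Analysis Framework}

Let $v$ and $\tilde v$ be the profiles just before and just after a task is placed. The \textbf{\emph{charge}} of the task is
\[
\Delta=\int_r^f\bigl(\varphi(v)-\varphi(\tilde v)\bigr)\,d\tau .
\]

\begin{lemma}\label{lem.frame}
If every task $j$ has an allocation that meets its deadline and satisfies $\Delta_j\le\kappa\,\am_j$, then $T\le\frac{1+k}{\sigma}\,T^{\opt}$.
\end{lemma}

\begin{proof}
Let $v^*$ be the final profile. Since $\varphi(P)=\sigma$, the charges telescope:
\[
\sigma T=\sum_j\Delta_j+\int_0^T\varphi(v^*)\,d\tau .
\]
Start from the task that ends last, and repeatedly move to the predecessor that ends last. This gives a path $\Pi$ whose intervals $[r_j,f_j)$ partition $[0,T)$. Profiles only decrease and $f_j\le F_j$, so
\[
\Delta_j+\int_{r_j}^{f_j}\varphi(v^*)\,d\tau\le\tm_j+\kappa\,\am_j .
\]
Use this bound on $\Pi$ and the hypothesis off $\Pi$. By Lemma~\ref{lem.opt},
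$\sigma T\le\sum_{j\in\Pi}\tm_j+\kappa\sum_j\am_j\le(1+k)T^{\opt}$.
\end{proof}

It remains to bound the charge of one task. Two losses are involved: $W=\int_r^b\varphi(v)\,d\tau$ comes from waiting, and $U=\int_f^F\varphi(v)\,d\tau$ comes from ending before the deadline. A \emph{majorant} is an affine function $L(z)=\alpha-\beta z$ with $\beta\ge0$ and $L\ge g$ on $[0,\sigma]$.

\begin{lemma}\label{lem.charge}
For a majorant $L$, let $N=\alpha\,t(p)-\beta(\tm-U)$ and $\chi=\int_0^{\kappa p}e^{-\beta u}\,du\le\kappa p$. Then $\Delta\le\kappa\,\am$ whenever
\begin{equation}\label{eq.test}
W+\chi N\le\kappa\,\am .
\end{equation}
In particular, it suffices that $W=0$ and $pN\le\am$.
\end{lemma}

\begin{proof}
Fix $x\le P-p$. By \eqref{eq.phi}, the function $D(u)=\varphi(x+u)-\varphi(x)$ satisfies $D'\le\kappa\,(L(\varphi(x))-\beta D)$. Integrating gives
\[
\varphi(x+p)-\varphi(x)\le\chi\,L(\varphi(x)).
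\]
On $[r,b)$ we have $v<\max(p,m)$, hence $\varphi(\tilde v)=0$. Consequently
$\int_b^f\varphi(\tilde v)\,d\tau=\tm+\kappa\,\am-U-\Delta$.
On $[b,f)$ we have $v=\tilde v+p$. Therefore
\[
\Delta\le W+\chi\int_b^fL(\varphi(\tilde v))\,d\tau=W+\chi N+\beta\chi\,(\Delta-\kappa\,\am).
\]
Under \eqref{eq.test} this yields $(1-\beta\chi)(\Delta-\kappa\,\am)\le0$, and $1-\beta\chi=e^{-\beta\kappa p}>0$.
\end{proof}

\emph{Remarks.} Because $L$ is affine, the shape of the profile during the execution has dropped out of the condition. Convex areas give concave efficiency curves, and these have a tight affine majorant at every interior point. This is why the next theorem loses nothing.

\subsection{Competitive Ratio for Limited Parallelism}

\begin{theorem}\label{thm.upper}
Let $M$ be convex, $0<\delta<1$ and $s\ge1$. Put $\eta=0$ for fractional allocations and $\eta=1/\sqrt s$ for integer allocations. On graphs of tasks of $M$ with $s\le S_j\le\delta^2P$, Algorithm~\ref{alg} with suitable parameters has competitive ratio at most
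\[
\frac{1+\eta}{(1-\delta)^2}\,\rho(\bar M).
\]
\end{theorem}

\begin{proof}
Write $E=E_{\bar M}$ and $H=H_{\bar M}$. By continuity, the infimum in \eqref{eq.rho} is attained at some $\sigma^*$. Choose
\[
\sigma=(1-\delta)\sigma^*,\qquad\mu=\delta,\qquad g=\frac E{1+\eta},\qquad k=\frac{(1+\eta)H(\sigma^*)}{1-\delta}.
\]
These parameters satisfy \eqref{eq.param}, and $g$ is admissible by Lemma~\ref{lem.convex}(iii). Also, $(1+k)/\sigma$ is at most the claimed ratio. We check the hypotheses of Lemma~\ref{lem.frame}.

Let $p_0$ be the smallest allocation that is at least $m$. All allocations up to $p_0$ have the same starting time $b$; in the integer case this uses that $v$ is integer-valued. On $[r,b)$ we have $\varphi(v)=0$, so $D=F-b$ satisfies $\sigma D>\tm$. By Lemma~\ref{lem.convex}(ii),
\[
t(p_0)\le\tm+\am/m\le(1+\delta)\tm\le\tm/\sigma<D .
\]
So the algorithm picks some $p\le p_0$, and $W=0$.

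\textbf{Case 1}: $p-1\le\eta s$. Lemma~\ref{lem.convex}(i) gives $a(p)\le(1+\eta)\am$. The majorant $L\equiv1/(1+\eta)$ then gives $pN\le\am$.

\textbf{Case 2}: $p-1>\eta s$. Let $x$ be the smallest real allocation with $t(x)\le D$. As $p>1$, we have $t(1)>D$, and so $t(x)=D$. In the fractional case $x=p$, and in the integer case $x>p-1>\sqrt s$. Either way $p\le(1+\eta)x$. Let $z=\tm/D\in(0,\sigma)$, so that $E(z)\le E_j(z)=\am/(xD)$. Take for $L$ a supporting line of $g$ at $z$. Since $L>0$ on $[0,\sigma]$,
\[
N=\alpha D-\beta\,\tm-\int_f^FL(\varphi(v))\,d\tau\le D\,g(z)\le\frac{\am}{(1+\eta)x}\le\frac{\am}p .
\]
In both cases Lemma~\ref{lem.charge} applies.
\end{proof}

\subsection{Competitive Ratios for Unlimited Parallelism}

We now turn to the setting of \cite{PS}. Allocations are integers, tasks are convex and given for $p\le P$, and $\tm=t(P)\ge\am/P$. If the algorithm picks $p=1$, then $W=0$, and $L\equiv1$ satisfies Lemma~\ref{lem.charge}. If $p\ge2$, then $p-1$ misses the deadline and $b(p-1)\le b$, so
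\begin{equation}\label{eq.tail}
t(p)\le F-b<t(p-1)\qquad\text{and}\qquad U\le\sigma\,\bigl(t(p-1)-t(p)\bigr).
\end{equation}
The new difficulty is that a task may wait for a large block of processors. To bound the resulting loss, put $\gamma=k\,g(0)$ and, for $\xi\in[\mu,1]$,
\[
J(\xi)=\gamma\Bigl(\ln\frac\xi\mu-1+\frac\mu\xi\Bigr),\qquad K(\xi)=J(\xi)+\frac\sigma\xi .
\]

\begin{lemma}\label{lem.wide}
Suppose that $K(\xi_1)<1+k$ and $K(1)<1+k$, where $\mu<\xi_1<1$. Then some allocation meets the deadline. If $W>0$, then $p-1>m$, and there is $\xi\in(\mu,\xi_1)$ with $p-1<\xi P\le p$ such that
\begin{equation}\label{eq.wide}
W\le J(\xi)\frac{\am}P\qquad\text{and}\qquad\tm+\kappa\,\am\le J(\xi)\frac{\am}P+\sigma\,t(\xi P).
\end{equation}
\end{lemma}

\begin{proof}
We treat two situations together. If no allocation meets the deadline, let $x=P$. If one does and $W>0$, then $m<v(\tau)<p$ for some $\tau\in[r,b)$, so $p-1>m$. In that case \eqref{eq.tail} gives a real $x\in(p-1,p]$ with $t(x)=F-b$. In both situations put $\theta=F-t(x)$ and $\xi=x/P$.

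Take $\tau\in[r,\theta)$ with $i=v(\tau)>m$. Then $i\le x$ and $b(i)\le\tau$, and allocation $i$ misses the deadline. By Lemma~\ref{lem.convex}(ii),
\[
\theta-\tau<t(i)-t(x)\le\am(1/i-1/x).
\]
So for $u\in[m,x]$, the profile exceeds $u$ for a time at most $\am(1/u-1/x)$ within $[r,\theta)$. Since $\varphi'\le\gamma/P$,
\[
\int_{[r,\theta)}\varphi(v)\,d\tau\le\frac{\gamma\,\am}P\int_m^x\Bigl(\frac1u-\frac1x\Bigr)du=J(\xi)\frac{\am}P .
\]
This bounds $W$. Together with $\varphi\le\sigma$, it also gives the second inequality of \eqref{eq.wide}. Insert $t(x)\le\tm+\am(1/x-1/P)$ and $\tm\ge\am/P$ into that inequality to get $1+k\le K(\xi)$.

The derivative $K'(\xi)=(\gamma(\xi-\mu)-\sigma)/\xi^2$ can change sign only from negative to positive. Hence $K<1+k$ on $[\xi_1,1]$, and so $\xi<\xi_1$. In particular, the first situation cannot occur.
\end{proof}

Table~\ref{tab.param} lists our parameters. Each row satisfies \eqref{eq.param} and the hypothesis of Lemma~\ref{lem.wide}; the functions $g$ are given in the proofs.

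\begin{table}[h]
\centering
\caption{Parameters for unlimited parallelism. The values of $G(\sigma)$ and $K$ are rounded up.}\label{tab.param}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}\hline
\textbf{Model}&$\sigma$&$k$&$\mu$&$\xi_1$&$G(\sigma)$&$K(\xi_1)$&$K(1)$&$(1+k)/\sigma$\\\hline
Roofline&$1$&$1.5$&$0.3$&$5/12$&$1.05$&$2.470$&$1.72$&$2.5$\\\hline
Communication&$1$&$1.83$&$0.184$&$5/12$&$1.4924$&$2.815$&$2.41$&$2.83$\\\hline
All convex tasks&$2/3$&$1.273$&$0.099$&$0.425$&$1.1465$&$2.272$&$2.11$&$3.4095$\\\hline
\end{tabular}
\end{table}

Twice we will need $J+u<k$ on $[\mu,\xi_1]$ for a convex function $u$, where $\xi_1\ge2\mu$. The function $J$ is convex on $[\mu,2\mu]$. On $[2\mu,\xi_1]$ it is concave, so it lies below its tangent at $\xi_1$. It is therefore enough that the following three numbers be less than $k$:
\begin{equation}\label{eq.three}
u(\mu),\qquad J(\xi_1)-(\xi_1-2\mu)J'(\xi_1)+u(2\mu),\qquad J(\xi_1)+u(\xi_1).
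\end{equation}
In this section, $o(1)$ denotes a term that vanishes as $P\to\infty$, uniformly over all tasks and profiles.

\subsubsection{Roofline Model}

\begin{theorem}\label{thm.roof}
For every $P$, Algorithm~\ref{alg} is $2.5$-competitive for the roofline model.
\end{theorem}

\begin{proof}
Take $g=L\equiv20/21$. By \eqref{eq.tail}, $p\le\bar p$, so $a(p)=\am$. Condition \eqref{eq.test} thus reads $W\le\am/(14P)$. It follows from Lemma~\ref{lem.wide}, since $J$ is increasing and $J(5/12)<0.0693<1/14$. Now apply Lemma~\ref{lem.frame}.
\end{proof}

\emph{Remarks.} By the lower bound of \cite{FKST}, this ratio cannot be reached on large platforms without knowing the execution times.

\subsubsection{Communication Model}

\begin{theorem}\label{thm.comm}
For all sufficiently large $P$, Algorithm~\ref{alg} is $2.83$-competitive for the communication model.
\end{theorem}

\begin{proof}
Take $g(z)=(7-3z)/8$, for which $G(1)=\frac83\ln\frac74$. We verify Lemma~\ref{lem.charge} for $p\ge2$. Put $q=p(p-1)$. Then $\am=w$ and $a(p)=w+cq$, and \eqref{eq.tail} gives $w>cq$.

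\textbf{Case 1}: $W=0$. If $w\ge7cq$, the majorant $L\equiv7/8$ gives $pN\le w$. Otherwise scale to $c=1$ and take $L=g$. By \eqref{eq.tail}, $U\le w/q-1$. Hence $pN\le w$ follows from
\[
7q-w\le3p\,\bigl(\ell(w)+1-w/q\bigr),\qquad\text{where }\ \ell(w)=\min_{i=1,2,\dots}(w/i+i-1)\le\tm .
\]
The right side is concave in $w$, so it suffices to check the ends of $[q,7q]$. At $w=q$ we have $\ell=2(p-1)$, and equality holds. At $w=7q$ we have $\ell+1\ge2\sqrt w\ge2\sqrt{14}>7$.

\textbf{Case 2}: $W>0$. Take $L=g$ and $\xi$ from Lemma~\ref{lem.wide}, and let $y=p\sqrt{c/w}$. Since $p>\mu P$, we have $y\le1+o(1)$ and
\[
\frac{p\,t(p)}w\le1+y^2,\qquad\frac{p\,\tm}w\ge\max(\xi,2y)-o(1),\qquad\frac{p\,(t(p-1)-t(p))}w=o(1).
\]
Multiplying the second inequality of \eqref{eq.wide} by $p/w$ gives $(1-y)^2+o(1)\ge\mu\,(k-J(\xi_1))>0.26$. So $y<1/2$ for large $P$. Next,
\[
\frac{pN}w\le\frac78(1+y^2)-\frac38\max(\xi,2y)+o(1).
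\]
The main term increases for $y\le\xi/2$, and beyond that it is a convex parabola with vertex $3/7$. Its maximum on $[0,1/2]$ is therefore at $y=\xi/2$. Hence
\[
\frac Pw(W+\chi N)\le J(\xi)+u(\xi)+o(1),\qquad u(\xi)=k\Bigl(\frac78-\frac{3\xi}8+\frac{7\xi^2}{32}\Bigr).
\]
The numbers in \eqref{eq.three} are below $1.49$, $1.72$ and $1.80$. As $k=1.83$, \eqref{eq.test} holds for large $P$.
\end{proof}

\subsubsection{Amdahl's Model and General Model}

\begin{theorem}\label{thm.gen}
For all sufficiently large $P$, Algorithm~\ref{alg} is $3.41$-competitive for graphs of arbitrary convex tasks, and in particular for the Amdahl and general models.
\end{theorem}

\begin{proof}
Let $g$ be the piecewise linear function through
\[
(0,\tfrac45),\quad(\tfrac16,\tfrac34),\quad(\tfrac4{15},\tfrac7{10}),\quad(\tfrac25,\tfrac35),\quad(\tfrac23,\tfrac13).
\]
Its slopes are $-\frac3{10},-\frac12,-\frac34,-1$. So it is concave, and
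$G(\frac23)=\frac{10}3\ln\frac{16}{15}+2\ln\frac{15}{14}+\frac43\ln\frac76+\ln\frac95$.
We verify Lemma~\ref{lem.charge} for $p\ge2$.

\textbf{Case 1}: $W=0$. Let $q=p-1$ and
\[
L(z)=1-\frac{q\,(3qz+2)}{(q+1)(3q+2)} .
\]
At the five points above, $L\ge g$ reduces to $(3q-2)(q-1)\ge0$, $(q-1)(q-2)\ge0$, $(q-2)(q-3)\ge0$, $\frac45\ge0$ and $\frac{2q}{3q+2}\le\frac23$. All hold for integers $q\ge1$, so $L$ is a majorant.

Let $w+dx$ be the chord of $a$ over $[p-1,p]$. Then $w+d\le\am$ by convexity, and $d\le\tm$ by Lemma~\ref{lem.convex}(i). Also $U\le2w/(3pq)$ by \eqref{eq.tail}. Therefore
\[
\frac{\tm-U}{t(p)}\ge\zeta:=\frac{pd-2w/(3q)}{w+pd}.
\]
Substitution gives $L(\zeta)=(w+d)/(w+pd)$. As $L$ is decreasing, $pN\le(w+pd)L(\zeta)=w+d\le\am$.

\textbf{Case 2}: $W>0$. Take $L(z)=1-z$, so that $\chi=1-e^{-\kappa p}$. By \eqref{eq.tail} and Lemma~\ref{lem.convex}(ii), $N\le t(p-1)-\tm\le\am\bigl(\frac1{p-1}-\frac1P\bigr)$. With $\xi$ from Lemma~\ref{lem.wide},
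\[
\frac P{\am}(W+\chi N)\le J(\xi)+u(\xi)+o(1),\qquad u(\xi)=(1-\xi)\cdot\frac{1-e^{-k\xi}}\xi .
\]
The function $u$ is a product of two non-negative, decreasing, convex functions, so it is convex. The numbers in \eqref{eq.three} are below $1.08$, $1.19$ and $1.269$. As $k=1.273$, \eqref{eq.test} holds for large $P$.
\end{proof}

\section{A Lower Bound for All Deterministic Online Algorithms}\label{sec.low}

In this section $M$ is any speedup model, convex or not, with either kind of allocation.

\subsection{Analysis Overview}

The adversary would like to release a few long tasks and watch how they are started. If one gets a slow allocation, it is made critical. Otherwise the long tasks waste processors, and the attack is repeated with much shorter tasks on the remaining ones. Summing the waste over all time scales suggests the integral in \eqref{eq.rho}.

The obstacle is that the adversary can act only when a task completes. The scheduler may postpone the long tasks and first run whatever short tasks the adversary uses to keep watch. These short tasks must therefore form a hard instance themselves. We resolve this circularity by defining the best that the adversary can do, and showing that it could do strictly better unless it already reaches the claimed bound.

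\subsubsection*{Gadgets}

A \textbf{\emph{gadget}} is an adaptive rule for releasing tasks of $M$. It releases some tasks when it starts. When one of its tasks completes, it may release successors of that task, depending on the schedule so far. It ends at the completion of one of its tasks, the \emph{exit}, which it also chooses adaptively. Tasks that are unfinished at that point stay in the system and get no successors. Against every scheduler that eventually runs each released task, a gadget must end, and it must use a bounded number of tasks from a fixed finite list.

For one run of a gadget, let $T$ be its duration, $A$ the sum of $\am_j$ over all the tasks it releases, and $C$ the sum of $\tm_j$ along its path to the exit. The run has \emph{capacity $Q$} if the gadget's tasks never hold more than $Q$ processors during it. Gadgets are \emph{chained} by making the first tasks of each one successors of the previous exit. Multiplying all execution times by a constant preserves any guarantee that is linear in $T$, $A$ and $C$.

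\begin{definition}
A condition on $(T,A,C,Q)$ is \textbf{enforceable} if there is a finite set of shapes of $M$ such that, for every sufficiently large integer $Q$, some gadget using only these shapes satisfies the condition in every run of capacity $Q$. For $k>0$, let
\[
V(k)=\inf\{\,y:\ C+kA/Q\le yT\text{ is enforceable}\,\}.
\]
\end{definition}

A single task shows that $V(k)\le1$. Releasing very many identical tasks, with the last to complete as the exit, gives $T\ge A/Q$ and makes $C/T$ as small as desired. So $V(k)\le k$. Also, $V(k)$ is non-decreasing and $V(k)/k$ is non-increasing, so $V$ is continuous.

\subsubsection*{Two-step Approach}

Step~1 proves that $V(k)\le(1+k)/\rho(M)$ for every $k$. Step~2 turns these inequalities into a task graph and builds a good offline schedule for it.

\subsection{Step 1: Local Analysis}

The first lemma converts bounds on all weighted sums of $C$ and $A$ into simultaneous bounds on both.

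\begin{lemma}\label{lem.balance}
Let $\lambda,\nu>0$ satisfy $V(k)\le\lambda+k\nu$ for all $k>0$. For every $\epsilon>0$, the condition ``$C\le(\lambda+\epsilon)T$ and $A\le(\nu+\epsilon)QT$'' is enforceable.
\end{lemma}

\begin{proof}
Let $B=2+\lambda+\nu$, and choose $\delta\in(0,1)$ with $\delta(1+B)\le\epsilon/4$. Take a finite set $\Theta\subset(0,1)$ within distance $\delta$ of every point of $[0,1]$. Fix a large $Q$. For each $\theta\in\Theta$, put $k=\theta/(1-\theta)$ and take a gadget that guarantees
\[
\tilde T:=\frac{C+kA/Q}{V(k)+\delta\min(1,k)}\le T .
\]
Over these finitely many gadgets, $\tilde T$ lies between two positive constants $T_-$ and $T_+$. Since $V(k)\le\min(1,k)$, both $C$ and $A/Q$ are at most $2\tilde T$. With $X=C-\lambda\tilde T$ and $Y=A/Q-\nu\tilde T$, we get
\[
(1-\theta)X+\theta Y\le\delta\tilde T\qquad\text{and}\qquad|X-Y|\le B\tilde T .
\]

We chain $n$ of these gadgets. Let $\Sigma_X$ and $\Sigma_Y$ be the running sums of $X$ and $Y$. For a small $\omega>0$, define
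\[
\Psi=\frac1\omega\ln\bigl(e^{\omega\Sigma_X}+e^{\omega\Sigma_Y}\bigr),\qquad
\theta'=\frac{e^{\omega\Sigma_Y}}{e^{\omega\Sigma_X}+e^{\omega\Sigma_Y}} .
\]
The next gadget is one with $|\theta-\theta'|\le\delta$. By Hoeffding's lemma, it increases $\Psi$ by
\[
\frac1\omega\ln\bigl((1-\theta')e^{\omega X}+\theta'e^{\omega Y}\bigr)
\le(1-\theta')X+\theta'Y+\frac\omega8(X-Y)^2
\le\Bigl(\frac\epsilon4+\frac{\omega B^2T_+}8\Bigr)\tilde T .
\]
Choose $\omega$ so that this is at most $\epsilon\tilde T/2$. Then choose $n$ so that the initial value $(\ln2)/\omega$ of $\Psi$ is at most $\epsilon nT_-/2$. At the end, $\max(\Sigma_X,\Sigma_Y)\le\Psi\le\epsilon\sum\tilde T$. The claim follows because $\sum\tilde T$ is at most the duration of the chain.
\end{proof}

The next lemma is the attack with long tasks. The gadgets just built serve to keep watch.

\begin{lemma}\label{lem.improve}
Let $\lambda,\nu$ be as in Lemma~\ref{lem.balance}. Fix $k>0$ and put $\psi=\lambda+k\nu$. If some $z\in(0,1]$ satisfies $z<\psi$ and $E_M(z)<\nu$, then $V(k)<\psi$.
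\end{lemma}

\begin{proof}
Choose a task of $M$ with $\tm=1$ and a number $\nu'$ such that $E_j(z)<\nu'<\nu$. Each allocation of this task is either \emph{slow}, meaning $t(p)>1/z$, or has area at least $\am/\nu'$. Fix $\delta>0$ with $k\delta<\min(1,\psi/z-1)$, and let $\tau_0=2/\lambda$. We will choose $\epsilon$ small, then $Q$ large, then $\zeta$ small. In this proof, $o(1)$ denotes a term that these choices make arbitrarily small, uniformly over all runs.

Lemma~\ref{lem.balance} gives a gadget for $\epsilon$ and each integer capacity from some $Q_0\ge1$ onward. Scale those for the capacities $Q_0,\dots,Q$ so that each always has $C\le\zeta$ and $A\le\zeta Q$. We call them \emph{pieces}.

At time $0$, the new gadget releases $n=\lfloor\delta Q/\am\rfloor$ copies of the chosen task, called \emph{long} tasks. Their total minimum area is $(\delta+o(1))Q$. It also starts a chain of pieces, independent of the long tasks. Let $q(\tau)$ be the number of processors held by long tasks at time $\tau$. A piece that begins at time $\tau$ is the one for capacity $\max(Q_0,\lceil Q-q(\tau)\rceil)$, where long tasks starting exactly at $\tau$ are not counted.

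Let $\tau^*$ be the first time at which one of the following happens, with ties resolved in this order.
\begin{enumerate}
\item A long task starts with a slow allocation. That task is the exit.
\item The last long task completes. The exit is that of the current piece.
\item Time $\tau_0$ is reached. The exit is any unfinished long task.
\end{enumerate}
No piece begins after $\tau^*$. The durations of the pieces are bounded away from zero, so their number is bounded and this rule is a gadget.

Consider a run of capacity $Q$. The pieces occupy consecutive half-open intervals that cover $[0,\tau^*]$. At most $2n+1$ of these intervals contain $\tau^*$ or the start or end of a long task. During any other piece, $q$ is constant. Such a piece therefore runs within its intended capacity, which is at most $Q-q+Q_0$, and its guarantee applies. As $\tau^*\le\tau_0$, the path through the pieces has length at most
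\[
(\lambda+\epsilon)\tau^*+(2n+1)\zeta=\lambda\tau^*+o(1).
\]
In the same way, the whole gadget satisfies
\[
\frac AQ\le\delta+\nu\tau^*-\frac\nu Q\int_0^{\tau^*}q(\tau)\,d\tau+o(1).
\]
In each case we choose some $T'\le T$ and bound $Z=C+kA/Q-\psi T'$.

\textbf{Case 1}: Here $C=1$, and we take $T'=\tau^*+1/z$. Then $Z\le1+k\delta-\psi/z+o(1)$.

\textbf{Case 2}: All long tasks ran before $\tau^*$ and none was slow, so $\int_0^{\tau^*}q\,d\tau\ge n\,\am/\nu'$. Also $C\le\lambda\tau^*+o(1)$. With $T'=\tau^*$ we get $Z\le-k\delta(\nu/\nu'-1)+o(1)$.

\textbf{Case 3}: Here $C=1$, and we take $T'=\tau_0$. Then $Z\le1+k\delta-\lambda\tau_0+o(1)=k\delta-1+o(1)$.

In all three cases $Z\le-\Gamma$, for a constant $\Gamma>0$ that does not depend on $Q$. Since $T'\le\tau_0+1/z$,
\[
C+\frac{kA}Q\le\Bigl(\psi-\frac\Gamma{\tau_0+1/z}\Bigr)T'.
\]
The left side is positive, so the coefficient is too, and we may replace $T'$ by $T$. Hence $V(k)<\psi$.
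\end{proof}

\begin{lemma}\label{lem.compare}
For all $k>0$, $H_M(V(k))\le k$. Consequently $V(k)\le(1+k)/\rho(M)$.
\end{lemma}

\begin{proof}
Extend $E_M$ by $1$ to the left of $0$ and by $0$ to the right of $1$. For $\epsilon>0$, let
\[
E^\epsilon(z)=\epsilon+\frac1\epsilon\int_{z-\epsilon}^zE_M(u)\,du .
\]
This function is continuous, non-increasing and strictly larger than $E_M$. Let $h$ be the inverse of $z\mapsto\int_0^zdu/E^\epsilon(u)$. Then $h(0)=0$ and $h'=E^\epsilon(h)$, so $h$ is concave and unbounded.

We claim that $V\le h$. Suppose not. The continuous function $V-h$ tends to $0$ at $0$ and to $-\infty$ at infinity, so it attains a positive maximum $D$ at some $k_0>0$. Put
\[
z=h(k_0),\qquad\nu=h'(k_0),\qquad\lambda=D+z-k_0\nu .
\]
By concavity, $\lambda\ge D>0$, and $V(k)\le h(k)+D\le\lambda+k\nu$ for all $k$, with equality at $k_0$. Moreover, $0<z<V(k_0)\le1$ and $E_M(z)<E^\epsilon(z)=\nu$. Lemma~\ref{lem.improve} now gives $V(k_0)<\lambda+k_0\nu$, a contradiction.

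Thus $\int_0^{V(k)}du/E^\epsilon(u)\le k$. As $\epsilon\to0$, $E^\epsilon$ converges to $E_M$ almost everywhere, and Fatou's lemma gives $H_M(V(k))\le k$. If $V(k)>0$, taking $\sigma=V(k)$ in \eqref{eq.rho} gives the second claim.
\end{proof}

\subsection{Step 2: Global Analysis}

\begin{theorem}\label{thm.lower}
Let $M$ be any speedup model and let $R<\rho(M)$. There are a finite set of shapes of $M$ and a number $P_0$ such that, for $P\ge P_0$, no deterministic online algorithm is $R$-competitive on out-forests of tasks with these shapes. This remains true if an additive constant is allowed.
\end{theorem}

\begin{proof}
Choose $R'>0$ and $\epsilon>0$ with $(1+\epsilon)R<R'<\rho(M)$. By Lemmas~\ref{lem.compare} and~\ref{lem.balance}, for every large $P$ there is a gadget that guarantees
\[
C\le T/R'\qquad\text{and}\qquad A\le PT/R'
\]
on $P$ processors, using a finite set of shapes that does not depend on $P$. Fix an integer $\hat p$ with $t(\hat p)\le(1+\epsilon)\tm$ for all these shapes. Take $P$ large enough that $P'=P-\hat p\ge P/(1+\epsilon)$.

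Run a chain of $n$ copies of the gadget against the algorithm. As the algorithm is deterministic, this defines a fixed out-forest on which it behaves in the same way. Let $(T_i,A_i,C_i)$ be the outcome of copy $i$. The algorithm's makespan is at least $\sum_iT_i$, which tends to infinity with $n$. Each $A_i$ is at most a constant $A_{\max}$ that does not depend on $n$.

The offline schedule uses consecutive slots of lengths $L_i=(1+\epsilon)T_i/R'$. In slot $i$, it runs the path to the exit of copy $i$ on $\hat p$ dedicated processors. The other tasks of copy $i$, in topological order, form one sequential job of length at most $A_i$, which is made ready at the end of slot $i$. These jobs are run greedily on the other $P'$ processors. All precedence constraints are respected.

Let $\tau_1$ be the starting time of the job that ends last. Let $\tau\le\tau_1$ be the earliest time such that the $P'$ processors are all busy throughout $[\tau,\tau_1)$. No job is waiting just before $\tau$, and some job starts at $\tau$, so $\tau$ is the end of a slot $i$. The work done in $[\tau,\tau_1)$ is at most $P'A_{\max}+\sum_{l\ge i}A_l$. Since $A_l/P'\le L_l$, all jobs end by time
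\[
\sum_{l\le i}L_l+\sum_{l>i}\frac{A_l}{P'}+3A_{\max}\le\sum_lL_l+3A_{\max}.
\]
Hence $T^{\opt}\le\frac{1+\epsilon}{R'}\sum_iT_i+3A_{\max}$. Letting $n\to\infty$ proves the theorem.
\end{proof}

We can now state the main result. Fix any function $S(P)$ with $S(P)\to\infty$ and $S(P)/P\to0$. Let $R_P(M)$ be the infimum of the competitive ratios of deterministic algorithms on $P$ processors, for graphs of tasks of $M$ with $S_j\le S(P)$.

\begin{theorem}\label{thm.main}
Let $M$ be a convex speedup model. With fractional allocations,
\[
\lim_{P\to\infty}R_P(M)=\rho(M).
\]
With integer allocations and $s=\inf_{j\in M}S_j$, all limit points of $R_P(M)$ lie between $\rho(M)$ and $(1+1/\sqrt s)\,\rho(\bar M)$, and $\rho(\bar M)\le\rho(M)$.
\end{theorem}

\begin{proof}
The finitely many shapes of Theorem~\ref{thm.lower} eventually satisfy $S_j\le S(P)$, which gives the lower bounds. The upper bounds follow from Theorem~\ref{thm.upper} with $\delta=\sqrt{S(P)/P}$.
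\end{proof}

\emph{Remarks.} By Lemma~\ref{lem.values}, the limits for the four common models are $2$, $\pi-1$, $x^*$ and $x^*$. Integer allocations give the same values when we let $P\to\infty$ and then $s\to\infty$. Theorem~\ref{thm.lower} and Lemma~\ref{lem.values} also give the third row of Table~\ref{tab.main}.

\section{Bounds for Arbitrary Speedup Models}\label{sec.arb}

Without convex areas, the efficiency curve may lack tight affine majorants, and the proof of Theorem~\ref{thm.upper} no longer applies. The formula still determines the optimal ratio up to a universal constant.

\begin{theorem}\label{thm.arb}
For every monotonic speedup model $M$, with integer or fractional allocations,
\[
\rho(M)\le\liminf_{P\to\infty}R_P(M)\le\limsup_{P\to\infty}R_P(M)\le\frac e{e-1}\,\rho(M).
\]
The upper bound holds for list scheduling with local allocation rules.
\end{theorem}

\begin{proof}
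The first inequality follows from Theorem~\ref{thm.lower}. For the last, assume $\rho(M)<\infty$ and fix $z$ with $E=E_M(z)>0$. In the spirit of \cite{BPRS,PS}, give each task its smallest allocation of speed at least $z$, and apply list scheduling. Every allocation is at most $S(P)/E$. So more than $P-S(P)/E$ processors are busy whenever a released task is waiting. Graham's chain argument and Lemma~\ref{lem.opt} give
\[
T\le\Bigl(\frac1z+\frac1{E-S(P)/P}\Bigr)T^{\opt}
\]
for large $P$. Hence $\limsup R_P(M)\le\Lambda:=\inf_z\,(1/z+1/E_M(z))$.

It remains to compare $\Lambda$ with $\rho(M)$. If $\sigma\le1/\Lambda$, then $(1+H_M(\sigma))/\sigma\ge\Lambda$. Otherwise, integrating $1/E_M(z)\ge\Lambda-1/z$ over $[1/\Lambda,\sigma]$ gives
\[
\frac{1+H_M(\sigma)}\sigma\ge\Lambda\Bigl(1-\frac{\ln(\Lambda\sigma)}{\Lambda\sigma}\Bigr)\ge\Lambda\Bigl(1-\frac1e\Bigr).\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}\label{sec.conc}

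We have determined the optimal deterministic competitive ratio for moldable task graphs under every convex speedup model, when the platform is large compared with the parallelism of one task and rounding effects are absent or negligible. The ratio depends only on the efficiency curve of the model. It is attained by giving each task a deadline that reflects the load already committed. The lower bound holds for every monotonic model, and under limited parallelism it is always within a factor $e/(e-1)$ of the truth.

Three questions remain. First, with unlimited parallelism and integer allocations, our bounds for large $P$ leave the gaps $[2,2.5]$, $[\pi-1,2.83]$ and $[3.146,3.41]$. Second, we do not know the exact ratio for non-convex models such as power laws. Third, our adversary is adaptive, so randomized algorithms might beat $\rho(M)$ against an oblivious one.

\end{document}
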